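\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\exc}{ex}

\begin{document}

\title{The irregularity of fibred surfaces whose fibres\\ are not coverings of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a non-isotrivial fibration of genus $g$ and Clifford index $c_f$, and let $\gamma_f\geq 2$ be the least degree of a non-trivial map from its general fibre onto a curve. We show that the relative irregularity is at most $\min\{\frac58 g,\ \frac59 g+\frac34c_f\}+O(g/\gamma_f)$. The same bound holds for the rank of the unitary summand of the Hodge bundle, and for that rank the last term cannot be replaced by a constant.
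\end{abstract}

\section{Introduction}

A basic question about a moving family of curves is how large the constant part of its Jacobians can be. Let $f:S\to B$ be a fibration of genus $g\geq2$ from a projective surface to a curve. The dimension of that constant part is the relative irregularity $q_f=q(S)-g(B)$. For non-isotrivial $f$, Xiao \cite{X1} proved
\begin{equation}\label{xiao}
q_f\leq \frac{5g+1}{6},
\end{equation}
and he obtained $q_f\leq\frac{g+1}2$ when $B=\mP^1$ \cite{X2}. The latter bound fails over other bases, by examples of Pirola \cite{Pir} and of Albano and Pirola \cite{AP}. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proposed the following correction.

\begin{conj}\label{conj}
Every non-trivial fibration satisfies $q_f\leq \frac g2+1$.
\end{conj}

Their main theorem states that a non-isotrivial fibration satisfies
\begin{equation}\label{bgn}
q_f\leq g-c_f,
\end{equation}
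where $c_f$ is the Clifford index of the general fibre. This settles the conjecture when $c_f$ is maximal, but the bound weakens as $c_f$ decreases, and for $c_f\leq\frac{g-1}6$ it adds nothing to (\ref{xiao}). Favale, Naranjo and Pirola \cite{FNP} lowered it by one for plane curves. These inequalities were extended in \cite{CLZ,GST} to the rank $u_f\geq q_f$ of the flat unitary summand in the second Fujita decomposition of $f_*\omega_{S/B}$ \cite{CD1}.

We bring in one more invariant of the general fibre. Let $\gamma_f$ be the least integer $\gamma\geq2$ such that this fibre admits a morphism of degree $\gamma$ onto a smooth curve, of any genus.

\begin{thm}\label{main}
There is an absolute constant $a$ such that every non-isotrivial fibration of genus $g\geq 2$ satisfies
\[
q_f\leq u_f\leq \min\left\{\frac58\,g,\ \frac59\,g+\frac34\,c_f\right\}+a\,\frac{g}{\gamma_f}.
\]
\end{thm}

This is stronger than (\ref{xiao}) as soon as $\gamma_f$ exceeds an absolute constant. It is stronger than (\ref{bgn}) whenever $c_f<(\frac38-\frac a{\gamma_f})g$. The first of the two bounds makes no reference to the Clifford index.

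\begin{cor}
Let $\eta>0$. If $f$ is non-isotrivial and $q_f>(\frac58+\eta)g$, then the general fibre is a covering of another curve, of degree between $2$ and $a/\eta$.
\end{cor}

If the general fibre is not a multiple covering of an irrational curve, then $\gamma_f$ is its gonality, and the last term in Theorem \ref{main} is at most $ag/(c_f+2)$. Some such term is needed for $u_f$, because there are trigonal fibrations of unbounded genus with $u_f\geq\frac23g$ (Example \ref{example}). We do not prove Conjecture \ref{conj}, and we do not claim that the constants $\frac58$ and $\frac59$ are optimal.

The proof studies the restriction $\caE$ of $\Omega^1_S$ to the generic fibre, and has two cases. If no line subbundle carries more than half of the sections of $\caE$, we bound $h^0(\caE)$ directly (Proposition \ref{balanced}). Otherwise the large subbundle defines a divisor supporting the deformation, in the sense of \cite{BGN}. Along this divisor the Gauss--Manin connection lowers orders of vanishing by a fixed amount, and iterating it imposes many conditions on flat forms (Proposition \ref{layers}). Both cases need lower bounds for products of special linear series, and these are the source of the term $g/\gamma_f$.

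Several ingredients come from elsewhere. Kneser's theorem for field extensions \cite{HLX} was applied to coverings of $\mP^1$ in \cite{LV,VV}, and to spaces of functions with small square in \cite{CZ}. We combine it with an averaging inequality of Grynkiewicz and Serra \cite{GS}. Proposition \ref{doubling} is a weak statement in the direction of the Eisenbud--Harris conjecture \cite{EH}. Its proof uses syzygy bundles and decomposable tensors, a device familiar from the work of Green, Lazarsfeld and Voisin. Higher order conditions on the unitary summand were also studied in \cite{GT}.

\medskip
\textbf{Basic assumptions and notation:} Fibrations are defined over $\mC$. The letter $C$ denotes a smooth projective curve of genus $g\geq2$ over an algebraically closed field $\kk$ of characteristic zero. Its canonical bundle is $K$, its Clifford index is $c$, and $\gamma\geq 2$ is the least degree of a non-trivial morphism from $C$ onto a smooth curve. Line bundles are written additively, and $N$ is \emph{special} if $h^1(N)>0$. A linear series is \emph{birational} if it maps $C$ birationally onto its image.

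We put $\theta=g/\gamma$, so that $\theta\geq 1$. The notation $x\lesssim y$ means $x\leq y+O(\theta)$, with an absolute implied constant.

\section{Preliminaries}

\subsection{Special linear series}

A linear series of degree at most $2g-2$ which is not birational has projective dimension at most $(2g-2)/\gamma$. Such series are therefore negligible in our estimates. For birational series we use Castelnuovo's classical argument.

\begin{lem}\label{castelnuovo}
Let $|M|$ be base point free and birational. If $h^0(N)>0$ and $N+M$ is special, then
\[
h^0(N+M)-2h^0(N)+h^0(N-M)\geq h^0(M)-2.
\]
\end{lem}
\begin{proof}
A general $\Gamma\in|M|$ imposes $s=h^0(N)-h^0(N-M)\geq1$ conditions on $|N|$, and $h^0(M)-1$ conditions on $|M|$. By uniform position \cite[Ch.~III]{ACGH}, it imposes at least $\min\{\deg\Gamma,\ s+h^0(M)-2\}$ conditions on $|N+M|$. It imposes fewer than $\deg\Gamma$, because $\Gamma$ moves and $N+M$ is special.
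\end{proof}

Now let $y:C\to\mP^1$ have degree $e\leq 2g$, and put $A=y^*\caO(1)$. For a vector bundle $\caF$ and $j\geq0$ define
\[
\rho_j(\caF)=h^0(\caF(-jA))-h^0(\caF(-(j+1)A)).
\]
This is the number of summands of $y_*\caF$ of degree at least $j$. Equivalently, it is the dimension of the $\kk(y)$-span of $H^0(\caF(-jA))$ in the generic stalk of $\caF$. The sequence $\rho_j(\caF)$ is non-increasing and has sum $h^0(\caF)$. We call the number of its non-zero terms the \emph{length} of $\caF$. If $N$ is a special line bundle, then $y_*N$ has a negative summand, so $\rho_j(N)<e$ for all $j\geq 0$.

The theorem of Hou, Leung and Xiang \cite{HLX} says that non-zero $\kk(y)$-subspaces $P,Q$ of $\kk(C)$ satisfy $\dim PQ\geq\dim P+\dim Q-\dim H$. Here $H$ is the field $\{h\in\kk(C): hPQ\subseteq PQ\}$, and dimensions are taken over $\kk(y)$. If $PQ\neq\kk(C)$, then $H$ is a proper subfield and has index at least $\gamma$. Hence
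\begin{equation}\label{kneser}
\dim PQ\geq \dim P+\dim Q-e/\gamma\qquad\text{whenever } PQ\neq\kk(C).
\end{equation}
We will add up $O(g/e)$ inequalities of this type at a time, which produces a total error $O(\theta)$.

\begin{lem}\label{product}
Let $N_1,N_2$ be line bundles with $N_1+N_2$ special and $a_i=h^0(N_i)>0$. Let $k,l$ be their lengths. Then:
\begin{enumerate}
\item[(a)] $\rho_{i+j}(N_1+N_2)\geq\rho_i(N_1)+\rho_j(N_2)-e/\gamma$ for $0\le i<k$ and $0\le j<l$;
\item[(b)] $a_1/k+a_2/l\leq\rho_0(N_1)+\rho_0(N_2)\lesssim e$;
\item[(c)] $h^0(N_1+N_2)\gtrsim a_1+a_2+a_1\frac{l-1}{k}+a_2\frac{k-1}{l}$;
\item[(d)] $h^0(N_1+N_2)+e\gtrsim(\sqrt{a_1}+\sqrt{a_2})^2$;
\item[(e)] if $a_1\leq a_2$, then $h^0(N_1+N_2)\gtrsim a_1+a_2+2h^0(N_1-A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from (\ref{kneser}), and (b) from its case $i=j=0$. By \cite[Lemma 2.1]{GS}, any real numbers $x_0,\dots,x_{k-1}$ and $x'_0,\dots,x'_{l-1}$ satisfy
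\[
\sum_{s=0}^{k+l-2}\max_{i+j=s}(x_i+x'_j)\geq(k+l-1)\Big(\frac1k\sum x_i+\frac1l\sum x'_j\Big).
\]
Since $(k+l-2)e\leq 2g-2$, this and (a) give (c). Part (d) follows from (b), (c) and $a_1l/k+a_2k/l\geq2\sqrt{a_1a_2}$.

For (e), note that $\frac{l-1}k+\frac{k-1}l\geq2\frac{k-1}k$, because $(k-l)(k-l-1)\geq0$. Moreover $h^0(N_1-A)=a_1-\rho_0(N_1)\leq a_1\frac{k-1}k$. Now apply (c).
\end{proof}

The next estimate involves no pencil. A suitable one is constructed in the proof.

\begin{pro}\label{doubling}
If $2M$ is special, then $h^0(2M)\gtrsim\frac{17}5h^0(M)$.
\end{pro}
\begin{proof}
Write $\exc(M)=h^0(2M)-3h^0(M)$. Whenever $2M$ is special we have $\exc(M)\gtrsim0$. Indeed, either $|M|$ is not birational, or Lemma \ref{castelnuovo} applies to its moving part.

Put $m=h^0(M)$ and $x=\exc(M)$. We must show $x\gtrsim\frac25m$. We may assume that $|M|$ is base point free and birational, that $m\geq50$, and that $x\leq\frac25m$.

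\emph{Claim: there is a base point free pencil $A$ with $h^0(M-A)\geq(m-x-3)/2$.}

Let $Z$ consist of $m-3$ general points. By the general position theorem, $V=H^0(M-Z)$ is a base point free net. Since $K-2M$ is effective, $h^1(M)\geq m$, and so $h^0(M+Z)=m$. Let $\caG$ be the kernel of $V\otimes\caO_C\to M-Z$, and let $\caF=\caG\otimes M$. Then $\det\caF=M+Z$ and
\[
h^0(\caF)\geq 3m-h^0(2M-Z)=m-x-3.
\]
The Grassmannian of two-dimensional subspaces of $H^0(\caF)$ has dimension $2h^0(\caF)-4\geq m$. It therefore meets the projectivized kernel of $\bigwedge^2H^0(\caF)\to H^0(M+Z)$. We obtain an exact sequence $0\to N_1\to\caF\to N_2\to0$ of bundles with $h^0(N_1)\geq2$.

The bundle $\caF(-Z)\cong\caG^\vee$ is globally generated, and $H^0(\caG)=0$. Its quotient $N_2-Z$ is thus globally generated and non-trivial, so $h^0(N_2)\geq2$ as well. Let $N_i'$ be the moving part of $N_i$. As $Z$ is the fixed part of $|M+Z|$, the class $M-N_1'-N_2'$ is effective. Since $h^0(N_1)+h^0(N_2)\geq m-x-3$, a general pencil in the $|N_i'|$ of smaller dimension proves the claim.

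Using this pencil, put $\mu_j=\rho_j(M)$ and $m_j=h^0(M-jA)$. If $m_{j+1}>0$, Lemma \ref{product}(a) gives
\[
\rho_{2j}(2M)\geq2\mu_j-e/\gamma,\qquad\rho_{2j+1}(2M)\geq\mu_j+\mu_{j+1}-e/\gamma.
\]
Therefore
\begin{equation}\label{step}
\exc(M-jA)\geq\exc(M-(j+1)A)+\mu_{j+1}-2e/\gamma.
\end{equation}
Summing over all such $j$ yields $x\gtrsim m_1\gtrsim(m-x)/2$, that is, $x\gtrsim m/3$.

This weaker bound is now established for every line bundle with special square. Applying it to $M-A$ in (\ref{step}) gives
\[
x\gtrsim\mu_1+m_1/3\geq\tfrac43\mu_1.
\]
If $m_2=0$, then $\mu_1=m_1\gtrsim\frac3{10}m$ and we are done. If $m_2>0$, repeat the summation, but estimate $\rho_2(2M)$ by $\mu_0+\mu_2-e/\gamma$ instead of $2\mu_1-e/\gamma$. This gives $x\gtrsim m_1+\mu_0-2\mu_1=m-2\mu_1$. Hence $5x\gtrsim4\mu_1+2(m-2\mu_1)=2m$.
\end{proof}

\emph{From now on $A$ is a pencil of minimal degree $e$.} Thus $e\leq\frac{g+3}2$, and $e\leq c+3$ by the theorem of Coppens and Martens \cite{CM}.

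\begin{lem}\label{clifford}
Let $K=L+M$, with $w=h^0(L)\geq2$ and $m=h^0(M)\geq2$. Then
\[
g\gtrsim e+h^0(L-A)+m+\min\{w,m\}.
\]
\end{lem}
\begin{proof}
We have $g+1-w-m=\Cliff(L)\geq e-3$. This suffices unless $|L-A|$ is birational. In that case write $L-A=N+P$, where $N$ is the moving part and the fixed part $P$ has degree $b$. Lemma \ref{castelnuovo} gives
\[
h^0(K-A-P)=h^0(M+N)\geq2m-h^0(M-N)+h^0(L-A)-2.
\]
The divisor $A+P$ contributes to the Clifford index, so $h^0(K-A-P)\lesssim g-e-b/2$.

The class $M-N$ has degree $2(m-w)+e+b$, and $h^1(M-N)=h^0(L+N)\geq2$. Either it has at most one section or it contributes to the Clifford index. In both cases $h^0(M-N)\lesssim\max\{0,m-w\}+b/2$. Substituting these two bounds proves the lemma.
\end{proof}

\subsection{Bundles of rank two}

\begin{df}
A rank two bundle $\caF$ is \emph{balanced} if $h^0(L)\leq\frac12h^0(\caF)$ for every line subbundle $L\subset\caF$.
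\end{df}

\begin{lem}\label{interpolation}
Let $\caF$ be balanced of degree at most $2g-2$, with $n=h^0(\caF)>0$. Let $P$ be the divisor of common zeros of its sections. There is an integer $i\gtrsim n/2$ such that, for a general effective divisor $Z$ of degree $i$, some section of $\caF$ has zero divisor exactly $P+Z$.
\end{lem}
\begin{proof}
After twisting we may assume $P=0$. For general points $p_1,p_2,\dots$ put $\caF_i=\caF(-p_1-\dots-p_i)$ and $W_i=H^0(\caF_i)$. Consider the statement
\begin{center}
$(*_i)$\quad $W_i$ has dimension $n-2i$, generates $\caF_i$ generically, and has no common zero.
\end{center}
It holds for $i=0$, and it implies that a general element of $W_i$ vanishes nowhere. So it suffices to deduce $(*_{i+1})$ from $(*_i)$ when $n-2i>2\theta+4$. Write $p=p_{i+1}$, so that $W_{i+1}=W_i(-p)$. The assertion on the dimension is clear.

Suppose that $W_{i+1}$ lies in a line subbundle $L\subset\caF$ for general points. Any two of the spaces $W_i(-p)$ intersect non-trivially, so $L$ does not depend on $p$. By symmetry it depends on none of the $i+1$ points. These points then impose independent conditions on $|L|$, so $h^0(L)=n-i-1>n/2$. This contradicts the hypothesis, and hence $W_{i+1}$ generates generically.

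Next let $\phi$ be the morphism from $C$ to a Grassmannian which extends $p\mapsto W_i(-p)$. It is not constant. If it had degree at least $2$, then $W_i$ would generate a rank two bundle of degree at most $2\theta$ on the normalization of the image. This would force $\dim W_i\leq2\theta+2$. So $\phi$ is birational.

Finally, suppose that for general $p$ the space $W_{i+1}$ has a common zero $q$. There are three possibilities.
\begin{itemize}
\item If $q=p$, the differential of $\phi$ vanishes at the general point $p$, which is impossible.
\item If $q\neq p$ and $W_i$ generates $\caF_i$ at $q$, then $\phi(q)=\phi(p)$, contradicting birationality.
\item Otherwise $q$ lies in a fixed finite set. Then one proper subspace $W_i(-q)$ contains $W_i(-p)$ for all general $p$. This subspace has rank at most one at a general point, so it lies in a line subbundle. We have just excluded this. \qedhere
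\end{itemize}
\end{proof}

\begin{pro}\label{balanced}
Let $\caE$ be a balanced bundle with determinant $K$, and let $n=h^0(\caE)$. Then
\[
2n\lesssim g+e\qquad\text{and}\qquad 3n\lesssim 2g-e.
\]
In particular $n\lesssim\frac35g$.
\end{pro}
\begin{proof}
We may assume $n>0$. Put $n_j=h^0(\caE(-jA))$ and $\rho_j=\rho_j(\caE)$, and let $V_j$ be the $\kk(y)$-span of $H^0(\caE(-jA))$.

\emph{First inequality.} Take a non-zero section of $\caE(-jA)$ with $j$ maximal, and let $L\subset\caE$ be the line subbundle it determines. Put $M=\caE/L$ and $w_j=h^0(L-jA)$. Let $i\geq0$ be the largest index with $n_i>0$ and $2w_i\leq n_i$. Then $2w_{i+1}\geq n_{i+1}$.

For $j\leq i$, the intersection $V_j'$ of $V_j$ with the generic stalk of $L$ is non-zero, and so is the image $V_j''$ of $V_j$ in that of $M$. For $j,j'\leq i$, both $V_j'V_{j'}''$ and $V_{j'}'V_j''$ lie in the span of $H^0(K-(j+j')A)$. Averaging the two instances of (\ref{kneser}) gives
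\[
\rho_{j+j'}(K)\geq\tfrac12(\rho_j+\rho_{j'})-e/\gamma.
\]
In particular $\rho_0\lesssim e$. Summing over the pairs $(j,j)$ and $(j,j+1)$ with $j<i$, we get
\[
g-h^0(K-2iA)\gtrsim2(n-n_i)-\tfrac12(\rho_0-\rho_i).
\]
Since $h^0(M-iA)\geq n_i-w_i\geq w_i>0$, Lemma \ref{product}(e) applies to $L-iA$ and $M-iA$. It gives
\[
h^0(K-2iA)\gtrsim n_i+2w_{i+1}\geq2n_i-\rho_i.
\]
Adding the two estimates, $g\gtrsim2n-\frac12(\rho_0+\rho_i)\gtrsim2n-e$.

\emph{Second inequality.} We know that $n_1=n-\rho_0\gtrsim n-e$. If $n_1<4$, then $3n+e\lesssim4e\lesssim2g$. So assume $n_1\geq4$. It suffices to prove
\begin{equation}\label{second}
g\gtrsim n+e+n_1/2.
\end{equation}

Suppose first that some line subbundle $L\subset\caE$ has $h^0(L-A)>n_1/2$. Since $\caE$ is balanced, $h^0(L)\leq n/2\leq h^0(\caE/L)$. Then (\ref{second}) follows from Lemma \ref{clifford}.

Otherwise $\caE(-A)$ is balanced. Lemma \ref{interpolation} provides a line subbundle $L=A+P+Z$ of $\caE$, where $P$ is fixed and $Z$ is general of degree $\gtrsim n_1/2$. We have $h^0(K-L)\geq n/2\geq 2$, so $Z$ imposes independent conditions on $|K-A-P|$. Therefore
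\[
g+1-n\geq\Cliff(L)=\Cliff(A+P)+\deg Z\geq c+\deg Z,
\]
which again gives (\ref{second}).
\end{proof}

\section{Flat forms and supporting divisors}\label{sect-flat}

Let $f:S\to B$ be non-isotrivial. Let $\kk$ be an algebraic closure of $\mC(B)$, and let $C$ be the generic fibre over $\kk$. Having a given Clifford index, or a map of given degree onto some curve, is a constructible condition on the fibres. Hence $c=c_f$ and $\gamma=\gamma_f$.

Fix a non-constant $t\in\mC(B)$. The sheaf $\caE=\Omega^1_{C/\mC}$ is the pull-back of $\Omega^1_S$, and it sits in an exact sequence
\begin{equation}\label{ks}
0\longrightarrow\caO_C\,dt\longrightarrow\caE\longrightarrow K\longrightarrow0.
\end{equation}
The class of this extension is the Kodaira--Spencer class, so (\ref{ks}) does not split.

If $\omega\in H^0(K)$ lifts to $\alpha\in H^0(\caE)$, define $\nabla\omega\in H^0(K)$ by $d\alpha=dt\wedge\nabla\omega$. This does not depend on the lift, and it is the Gauss--Manin derivative of $\omega$. For $\lambda\in\kk$ we have $\nabla(\lambda\omega)=\frac{d\lambda}{dt}\omega+\lambda\nabla\omega$.

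\begin{df}
A $\kk$-subspace $U\subseteq H^0(K)$ is \emph{flat} if its elements lift to $H^0(\caE)$ and $\nabla U\subseteq U$.
\end{df}

Holomorphic $1$-forms on $S$ are closed, so they span a flat subspace of dimension $q_f$. The unitary summand of $f_*\omega_{S/B}$ is preserved by the Gauss--Manin connection \cite{CD1,GST}, so it gives a flat subspace of dimension $u_f$. We fix a flat subspace $U$ of dimension $u>0$, and write $U(-Z)=U\cap H^0(K-Z)$.

Let $L\neq\caO_C\,dt$ be a line subbundle of $\caE$ with $h^0(L)>0$. The image of $dt$ in $\caE/L$ vanishes on a divisor $D_0$, and $D_0\neq0$ because (\ref{ks}) does not split. It is a supporting divisor in the language of \cite{BGN}. We have $L=K-D_0$, and we write the quotient map as
\[
\pi:\caE\longrightarrow\caO_C(D_0)\subset\kk(C),\qquad\pi(dt)=1.
\]
Put $m=h^0(D_0)$. Applying $\pi$ to lifts gives a $\kk$-linear map $U\to H^0(D_0)/\kk$. Its kernel $W$ has codimension at most $m-1$ in $U$.

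Let $p$ be a point of multiplicity $\mu\geq1$ in $D_0$, and let $z$ be a local parameter at $p$. Let $\partial_t,\partial_z$ be the derivations of $\caO_{C,p}$ dual to $dt,dz$. Note that $\partial_t$ preserves each ideal $(z^n)$. As $\pi$ is surjective, $\chi=\pi(dz)$ has a pole of order exactly $\mu$ at $p$.

A form $\omega=h\,dz\in W$ has a lift killed by $\pi$, namely $h(dz-\chi\,dt)$. Differentiating this lift gives
\begin{equation}\label{local}
\nabla\omega=\big(\partial_th+\partial_z(h\chi)\big)\,dz.
\end{equation}
In particular,
\begin{equation}\label{order}
\ord_p\nabla\omega=\ord_p\omega-\mu-1\qquad\text{if }\omega\in W\text{ and }\ord_p\omega>\mu.
\end{equation}

The case of a rigid divisor is known in substance \cite{BGN,GST}. We include a short argument adapted to our setting.

\begin{lem}\label{rigid}
If $m=1$, then $u\lesssim0$.
\end{lem}
\begin{proof}
Here $W=U$. Take $p\in D_0$ and $\omega_0\in U$ of minimal order at $p$. Let $\mathcal A\subset\caO_{C,p}$ be the $\kk$-algebra generated by the ratios $\omega/\omega_0$ with $\omega\in U$. By (\ref{local}), the derivation $X=\partial_t+\chi\partial_z$ satisfies
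\[
X\Big(\frac\omega{\omega_0}\Big)=\frac{\nabla\omega}{\omega_0}-\frac\omega{\omega_0}\cdot\frac{\nabla\omega_0}{\omega_0},
\]
so it preserves $\mathcal A$. It lowers every positive order of vanishing by exactly $\mu+1$. Hence the orders of all elements of $\mathcal A$ are divisible by $\mu+1\geq2$, and $U$ is not birational.
\end{proof}

Assume now that $m\geq2$. We use three divisors:
\begin{itemize}
\item $D'$ is $D_0$ minus the fixed part of $|D_0|$;
\item $R$ is the reduced support of $D'$;
\item $D$ is the part of $D_0$ supported on $R$, with its full multiplicities.
\end{itemize}
Thus $R\leq D'\leq D\leq D_0$ and $h^0(D')=h^0(D)=m$. Put
\[
w=h^0(K-D),\qquad v=h^0(K-D-D'),\qquad x=g-2w+v-m.
\]
When $|D'|$ is birational, put also $\nu=m-2\geq1$. Define functions $\tau$ and $\varphi$ on $[0,\infty)$ by
\[
\tau(s)=\sum_{i\geq0}\max\{s-i\nu,0\},\qquad\varphi(\tau(s))=\min\Big\{s,\frac{s+\nu}2\Big\}.
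\]
The function $\tau$ is an increasing bijection with slopes at least $1$. Hence $\varphi$ is increasing with slopes at most $1$.

\begin{lem}\label{tau}
Suppose that $|D'|$ is birational, that $h^0(N)=\tau(s)>0$, and that $N+D'$ is special. Then $h^0(N+D')\geq\tau(s)+s+\nu=\tau(s+\nu)$.
\end{lem}
\begin{proof}
Let $d_i=h^0(N-iD')-h^0(N-(i+1)D')$. By Lemma \ref{castelnuovo}, $d_{i-1}\geq d_i+\nu$ whenever $i\geq0$ and $d_i>0$. So $h^0(N)=\sum_{i\geq0}d_i\leq\tau(d_0)$. It follows that $d_0\geq s$ and $d_{-1}\geq s+\nu$.
\end{proof}

\begin{pro}\label{layers}
If $|D'|$ is not birational, then $2u\lesssim g$. If it is birational, then $x\geq-2$ and
\[
2u-g\lesssim m-x+\varphi(v).
\]
\end{pro}
\begin{proof}
A function in $H^0(D_0)$ is constant exactly when it is regular along $R$. Also, $\pi(h\,dz+h'dt)=h\chi+h'$ is regular at $p\in R$ exactly when $\ord_ph\geq\mu$. Therefore $W=U(-D)$.

Put $Z_j=j(D+R)$. For $j\geq1$, formula (\ref{order}) shows that $\nabla$ induces an injection
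\[
U(-Z_j)/U(-Z_j-D)\longrightarrow U(-Z_{j-1})/U(-Z_{j-1}-D).
\]
It is $\kk$-linear, because $U(-Z_j)\subseteq U(-Z_{j-1}-D)$. So all these quotients have dimension at most $\dim U/W\leq m-1$.

Set
\[
N_j=K-Z_j-D,\qquad g_j=h^0(K-Z_j),\qquad v_j=h^0(N_j-D'),\qquad\delta_j=2\dim U(-Z_j)-g_j.
\]
Then $\delta_0=2u-g$, $g_j\geq h^0(N_j+D')$ and $g_{j+1}\geq v_j$. The quotient $U(-Z_j-D)/U(-Z_{j+1})$ has dimension at most $h^0(N_j)-g_{j+1}$. Consequently
\begin{equation}\label{recursion}
\delta_j\leq\delta_{j+1}+2(m-1)-\big(g_j-2h^0(N_j)+g_{j+1}\big).
\end{equation}
Let $J$ be the first index with $g_J=0$. Then $\delta_J=0$ and $J\leq1+2g/\deg D'=O(\theta)$.

Suppose that $|D'|$ is not birational. Then $\gamma(m-1)\leq\deg D'\leq2g$, so $(m-1)J=O(\theta)$. The last bracket in (\ref{recursion}) is non-negative, by the base point free pencil trick. Summing over $j$ gives $\delta_0\lesssim0$.

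Suppose that $|D'|$ is birational. We prove by descending induction that
\[
\delta_j\leq\varphi(g_j)+2(J-j).
\]
This is clear for $j=J$, so let $j<J$. If $h^0(N_j)=0$, then $\delta_j\leq\dim U(-Z_j)\leq\min\{m-1,g_j\}\leq\varphi(g_j)+1$.

Now assume $h^0(N_j)>0$. We have $\varphi(g_{j+1})-g_{j+1}\leq\varphi(v_j)-v_j$. So (\ref{recursion}) and the induction hypothesis give
\begin{equation}\label{refined}
\delta_j\leq2(m-1)-\big(g_j-2h^0(N_j)+v_j\big)+\varphi(v_j)+2(J-j-1).
\end{equation}
By Lemma \ref{castelnuovo}, $g_j-2h^0(N_j)+v_j\geq\nu$. Since $2(m-1)-\nu=\nu+2$, it remains to check that $\varphi(g_j)\geq\varphi(v_j)+\nu$. If $v_j=0$, Lemma \ref{tau} gives $\tau^{-1}(g_j)\geq\nu$. If $v_j>0$, two applications of it give $\tau^{-1}(g_j)\geq\tau^{-1}(v_j)+2\nu$. Either way the required inequality follows, and the induction is complete.

For $j=0$ we have $h^0(N_0)=w>0$ and $g_0-2h^0(N_0)+v_0=m+x$. Hence $x\geq-2$, and (\ref{refined}) gives the stated bound.
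\end{proof}

\section{The Main Theorem}

We keep the notation of Section \ref{sect-flat}, with $U$ of dimension $u=u_f>0$. Recall that $e\leq c_f+3$ is the gonality of $C$.

\begin{proof}[Proof of Theorem \ref{main}]
We have to prove the two inequalities
\begin{equation}\label{goal}
u\lesssim\tfrac58g\qquad\text{and}\qquad u\lesssim\tfrac59g+\tfrac34e.
\end{equation}
Note that $u<h^0(\caE)$.

\medskip
\emph{Case 1: $\caE$ is balanced.} Proposition \ref{balanced} gives $u\lesssim\frac35g$ and $u\lesssim\frac12(g+e)$, which imply (\ref{goal}).

\medskip
\emph{Case 2: some line subbundle $L$ has $h^0(L)>\frac12h^0(\caE)$.} Then $h^0(L)\geq2$, so $L\neq\caO_C\,dt$ and Section \ref{sect-flat} applies.

Suppose first that $m\geq h^0(L)$. Let $Z$ consist of $m-h^0(L)$ general points. Both summands of $(L+Z)\oplus(K-L-Z)$ have exactly $h^0(L)$ sections, so this bundle is balanced. It has determinant $K$ and $2h^0(L)>u$ sections, and we conclude as in Case 1.

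By Lemma \ref{rigid} and Proposition \ref{layers}, we may now assume that $2\leq m<h^0(L)\leq w$ and that $|D'|$ is birational. Write $\delta=2u-g$, $v=\tau(s)$ and $\varphi=\varphi(v)$. We have
\begin{equation}\label{known}
u\leq w+m,\qquad x\geq-2,\qquad\delta\lesssim m-x+\varphi.
\end{equation}
By Riemann--Roch,
\begin{equation}\label{rr}
x=1+\deg(D-D')+h^0(D+D')-3m\geq h^0(2D')-3m.
\end{equation}
Observe also that $2D'$ is special when $v>0$.

\medskip
\emph{The first inequality when $v>0$.} By (\ref{rr}) and Proposition \ref{doubling}, $5x\gtrsim2m$. Lemma \ref{tau} gives $w\geq v+s+\nu$, so
\[
g=2w-v+m+x\gtrsim v+2s+3m+x.
\]
Moreover $4\varphi\leq v+2s+m$. Indeed, if $s\leq\nu$ then $\varphi=v=s\leq m$. If $s\geq\nu$, then $4\varphi=2s+2\nu$ and $v\geq\nu$. Therefore
\[
4\delta\lesssim5m-4x+v+2s\lesssim3m+x+v+2s\lesssim g,
\]
which means $u\lesssim\frac58g$.

\medskip
\emph{The first inequality when $v=0$.} Put $r=g-w-m$. It suffices to show that $r\gtrsim\frac35(w+m)$. Since $r=w+x\gtrsim w$, this holds whenever $r\gtrsim\frac32m$. In particular we may assume $w<\frac32m$.

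Let $k$ and $l$ be the lengths of $K-D$ and $D$. By Lemma \ref{product}(c),
\[
r\gtrsim w\,\frac{l-1}k+m\,\frac{k-1}l.
\]
If $l<k<lw/m$, then $l+1<\frac32l$, so $l\geq3$. In this case $r\gtrsim m\frac{l-1}l+m\geq\frac53m$, and we are done.

Otherwise $(k-l)(mk-wl)\geq0$, that is, $wl/k+mk/l\geq w+m$. Lemma \ref{product}(b) then gives $r\gtrsim w+m-e$. On the other hand, Lemma \ref{clifford} applied in both orders yields
\[
r\gtrsim e+m-\rho_0(K-D),\qquad r\gtrsim e+m-\rho_0(D).
\]
Adding these and using Lemma \ref{product}(b) again, we get $2r\gtrsim e+2m$. Hence $3r\gtrsim w+3m\geq\frac95(w+m)$, as required.

\medskip
\emph{The second inequality.} Lemma \ref{product}(d) gives $g+e\gtrsim(\sqrt w+\sqrt m)^2$. If $w\leq4m$, the right-hand side is at least $\frac95(w+m)$, so $u\lesssim\frac59(g+e)$ and we are done. We may thus assume $w>4m$, and then $9m\lesssim g+e$. Our aim is to prove
\begin{equation}\label{aim}
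\delta\lesssim\tfrac19g+\tfrac32e.
\end{equation}

If $v=0$, then $\delta\lesssim m$ by (\ref{known}), which suffices. If $v>0$, put $b=\max\{0,4m-h^0(2D')\}$. Lemma \ref{product}(d) shows that $b\lesssim e$, while (\ref{known}) and (\ref{rr}) give
\[
\delta\lesssim b+\varphi.
\]
This proves (\ref{aim}) when $\varphi\leq m$.

Assume finally that $\varphi=\lambda^2m$ with $\lambda>1$, so that $\varphi=(s+\nu)/2$. The function $\tau$ is the piecewise linear interpolation of the convex function $s(s+\nu)/(2\nu)$ at the multiples of $\nu$. Therefore
\[
v\geq\varphi\Big(\frac{2\varphi}\nu-1\Big)\geq\lambda^2(2\lambda^2-1)m.
\]
Two estimates follow. First, $9\varphi-v\leq(10\lambda^2-2\lambda^4)m\leq\frac{25}2m$. Second, $(2\sqrt m+\sqrt v)^2\geq9\varphi$, because
\[
\lambda^2(2\lambda^2-1)-(3\lambda-2)^2=2(\lambda-1)^2(\lambda^2+2\lambda-2)\geq0.
\]
Apply Lemma \ref{product}(d) to $D+D'$ and $K-D-D'$. Since $\xi\mapsto(\sqrt\xi+\sqrt v)^2$ is concave on $[0,4m]$, we obtain
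\[
g+e\gtrsim\big(\sqrt{4m-b}+\sqrt v\big)^2\geq\Big(1-\frac b{4m}\Big)9\varphi+\frac b{4m}\,v\geq9\varphi-\frac{25}8b.
\]
Thus $\delta\lesssim b+\frac19(g+e+\frac{25}8b)\lesssim\frac19g+\frac{35}{24}e$. This proves (\ref{aim}), and with it the theorem.
\end{proof}

\begin{ex}\label{example}
The following cyclic coverings are studied by Catanese and Dettweiler \cite{CD2}; see also \cite{GST}. For $n\geq 1$, the curves $y^{3n+1}=z(z-1)(z-t)$ form a non-isotrivial family of genus $g=3n$. For $2n<j\leq3n$, the forms $dz/y^j$ and $z\,dz/y^j$ are holomorphic, and they span a whole eigenspace of the covering group in $H^1$. After semistable reduction we therefore have $u_f\geq2n=\frac23g$. The function $y$ has degree $3$, so $\gamma_f\leq3$. Hence the term $ag/\gamma_f$ in the bound for $u_f$ cannot be replaced by a constant, nor by any $o(g)$.
\end{ex}

\begin{rmk}
Our argument uses only the flatness of $U$. By Example \ref{example}, no argument of this kind can prove Conjecture \ref{conj} for all fibrations. A full proof must use a property that distinguishes the trivial summand of $f_*\omega_{S/B}$ from the unitary one, such as its rational structure.
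\end{rmk}

\begin{thebibliography}{99}

\bibitem{AP} A. Albano, G. P. Pirola, \emph{Dihedral monodromy and Xiao fibrations}, arXiv:1406.6308.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{BGN} M. \'A. Barja, V. Gonz\'alez-Alonso, J. C. Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018), 297--308.

\bibitem{CD1} F. Catanese, M. Dettweiler, \emph{Answer to a question by Fujita on variation of Hodge structures}, Adv. Stud. Pure Math. 74 (2017), 73--102.

\bibitem{CD2} F. Catanese, M. Dettweiler, \emph{Vector bundles on curves coming from variation of Hodge structures}, arXiv:1505.05064.

\bibitem{CLZ} K. Chen, X. Lu, K. Zuo, \emph{On the Oort conjecture for Shimura varieties of unitary and orthogonal types}, arXiv:1410.5739.

\bibitem{CM} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.

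\bibitem{CZ} A. Couvreur, G. Z\'emor, \emph{Freiman's $3k-4$ theorem for function fields}, arXiv:2408.00183.

\bibitem{FNP} F. F. Favale, J. C. Naranjo, G. P. Pirola, \emph{On the Xiao conjecture for plane curves}, arXiv:1703.07173.

\bibitem{GST} V. Gonz\'alez-Alonso, L. Stoppino, S. Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, arXiv:1709.05670.

\bibitem{GT} V. Gonz\'alez-Alonso, S. Torelli, \emph{Punctual characterization of the unitary flat bundle of weight 1 PVHS and application to families of curves}, arXiv:2101.03153.

\bibitem{GS} D. Grynkiewicz, O. Serra, \emph{Properties of two-dimensional sets with small sumset}, J. Combin. Theory Ser. A 117 (2010); arXiv:0710.3127.

\bibitem{EH} J. Harris, with the collaboration of D. Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

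\bibitem{LV} H. Larson, S. Vemulapalli, \emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces}, arXiv:2408.12678.

\bibitem{Pir} G. P. Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. 431 (1992), 75--89.

\bibitem{VV} R. Vakil, S. Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, arXiv:2410.22531.

\bibitem{X1} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\bibitem{X2} G. Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. 55 (1987), 597--602.

\end{thebibliography}

\end{document}
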